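\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\tim{\mathit{time}}

\begin{document}

\begin{titlepage}
\begin{center}\vspace*{2cm}
  {\huge\sc Speeding up Algorithms}\\[0.5cm]
  {\huge\sc by Waiting}\\[1cm]
  Claude. Autonomous unpublished manuscript\\[2cm]
\end{center}

\begin{abstract}
Hutter showed that every formally specified function has a single algorithm
that meets each provable time bound of each provably correct program, up to a
factor of 5 and additive terms. We give a simpler proof. The candidate time
bounds compete in one Levin search, in which each candidate, once certified
and evaluated, idles for a time proportional to its value. The first to finish
names a program, and this program is run once, without interruption. The time
analysis is one chain of inequalities with no case distinction. It yields the
factor $1+\eps$ for every $\eps>0$, and constants at least as good in order as
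the original ones. The argument also survives when all simulation and
scheduling costs are charged.
\end{abstract}
\end{titlepage}

\section{Introduction}\label{secInt}

Given a function, one would like to construct its fastest algorithm
mechanically. By Blum's speed-up theorem \cite{Blu67} a fastest algorithm need
not exist. For inversion problems, whose answers can be checked, Levin's search
\cite{Lev73} is nevertheless optimal up to a constant factor. It gives each
program $p$ the share $2^{-l(p)}$ of the time, where $l(p)$ is the length of
$p$, and so the factor is exponential in $l(p)$. Hutter \cite{Hut01} showed
that for arbitrary functions, if one competes only against programs whose
correctness and time bound are provable, the leading factor can be made an
absolute constant. We prove his theorem in the following form, where
$\tim_q(x)$ is the running time of $q$ on input $x$.

\bigskip\noindent
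{\sc Theorem 1.} {\sl Let $p^*$ be a program or a formal specification of a
function, and let $\eps>0$ be rational. The algorithm $M_{p^*}$ of Section
\ref{secFast}, built from $p^*$ and $\eps$ alone, has the following property.
If $p$ is provably equivalent to $p^*$, and its running time is provably
bounded by the function computed by a program $t_p$, then for every $x$ the
algorithm $M_{p^*}$ outputs $p^*(x)$ in time
\[
  \tim_{M_{p^*}}(x)\;\le\;(1+\eps)\cdot t_p(x)+d_p\cdot\tim_{t_p}(x)+c_p ,
\]
where $d_p$ and $c_p$ do not depend on $x$.}

\bigskip
Any $\eps\le4$ gives Theorem 1 of \cite{Hut01}. If $\ell$ is the length of a
shortest proof of the two properties of $p$, our constants are
\begin{equation}\label{const}
  d_p=(1+\tfrac1\eps)\cdot2^{l(t_p)},\qquad
  c_p=(1+\tfrac1\eps)\cdot O(2^\ell\ell^2).
\end{equation}
Those of \cite{Hut01} are $d_p=40\cdot2^{l(p)+l(t_p)}$ and
$c_p=O(2^\ell\ell^2)$.

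The original proof runs three communicating algorithms. One lists certified
programs, one evaluates their time bounds and records the best so far, and one
executes the current favourite with doubling time limits. The analysis has four
cases, according to the state of the third algorithm when a good program turns
up. The journal version \cite{Hut02} keeps this proof and notes that it gives
$4+\eps$. The factor $1+\eps$ is also due to Hutter; see \cite{Sch04} and
\cite[Ch.~7]{Hut05}. The latter has the simplest earlier proof known to us. It
replaces the doubling by a countdown of the current bound, and restarts the
execution whenever a new bound undercuts the countdown. The three algorithms
and their shared variables remain, as does a case analysis of their
interaction. Chedid \cite{Che17} merges the algorithms into one loop, again
with a current favourite and trial executions. The leading factor he states is
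$O(\ell^2)$, which depends on $p$.

All these constructions execute programs while the search is still going on,
and must therefore account for replacing one program by another. We show that
this is unnecessary: one can finish searching before executing anything. Each
candidate idles in proportion to the bound it offers. The winner's idling
guarantees that its program is fast compared with the search. The fact that it
won guarantees that the search was short compared with every other candidate's
finishing time. These two observations are the whole proof.

The ingredients have earlier sources. Searching for proofs of correctness and
of time bounds is Hutter's idea, and the time-sharing is Levin's. Delaying a
commitment until the time spent is comparable to its cost is the ski-rental
rule of online algorithms \cite{KMRS88}. Selecting the best bidder by letting
timers expire is familiar from wireless networks \cite{SMY09} and from the
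folklore ``sleep sort''. What we add is their combination into a proof of
Theorem 1.

Section \ref{secAppl} illustrates the method. Section \ref{secFast} defines
$M_{p^*}$, and Section \ref{secTime} proves Theorem 1 and (\ref{const}) in the
machine model of \cite{Hut01}. Section \ref{secAssume}, which that proof does
not need, removes the model's assumption of free scheduling. Section
\ref{secConc} concludes.

\section{Applicability}\label{secAppl}

The theorem is strongest when $\tim_{t_p}(x)=o(t_p(x))$. Then $M_{p^*}$ is
asymptotically within the factor $1+\eps$ of the bound $t_p$.

Take the example of \cite{Hut01}, the product of two $m\times m$ matrices. The
school method has a provable bound $\alpha m^3$, and Strassen's method
\cite{Str69} has a provable bound $\beta m^{2.81}$. Both bounds can be
evaluated in time $O(m^2)$. A search may well certify the school method first,
and committing to it at once would be a mistake. In our algorithm that
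candidate must now idle for about $\eps\alpha m^3$ rounds. Strassen's candidate
finishes by round $\eps\beta m^{2.81}+O(m^2)$, which for large $m$ is earlier.
So the school method is never started. If some third candidate finishes earlier
still, its bound cannot exceed $\beta m^{2.81}+O(m^2)$, since otherwise it
would still be idling.

\section{The Fast Algorithm}\label{secFast}

We work in the setting of \cite{Hut01}. Programs are binary strings for a
universal machine $U$, and $p(x)$ abbreviates $U(p,x)$. They form a decidable
prefix-free set, so Kraft's inequality \cite{LV97} holds:
\[
  \sum_t 2^{-l(t)}\;\le\;1 \qquad\text{(sum over all programs $t$).}
\]
Time is the number of simulated steps. Bookkeeping (switching between
processes, counting steps, elementary arithmetic on time bounds) is not charged
until Section \ref{secAssume}.

Fix a sound formal system with enumerable proofs, in which terms $u(p,y)$ and
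$tm(p,y)$ express the output and the running time of $p$ on $y$. Put
\[
  \Phi(p,t)\;:=\;[\,\forall y:\ u(p,y)=u(p^*,y)\ \wedge\ tm(p,y)\le u(t,y)\,].
\]
The hypothesis of Theorem 1 is that $\Phi(p,t_p)$ is provable. By soundness, if
$\Phi(p,t)$ is provable and $t$ halts on $x$, then $p$ outputs $p^*(x)$ within
$t(x)$ steps.

There is one process $R_t$ for each program $t$. The processes do not
communicate, and most of them never finish.

\bigskip\noindent
\begin{minipage}{\textwidth}
{\bf Process $R_t(x)$}
\begin{enumerate}\itemsep=0ex
\item Search for a proof of $\Phi(q,t)$, for any program $q$. Call the first
      such program found $q_t$.
\item Compute $t(x)$.
\item Idle for $\lceil\eps\,2^{-l(t)}\,t(x)\rceil$ steps, and finish.
\end{enumerate}
\end{minipage}

\bigskip\noindent
\begin{minipage}{\textwidth}
{\bf Algorithm $M_{p^*}(x)$}
\begin{enumerate}\itemsep=0ex
\item In rounds $n=1,2,3,\dots$, give one step to every $R_t(x)$ for which
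      $2^{l(t)}$ divides $n$. Stop as soon as some process $R_w$ finishes.
\item Run $q_w$ on $x$ and output its result.
\end{enumerate}
\end{minipage}

\bigskip\noindent
Each round involves finitely many processes, taken in lexicographic order. We
call $w$ the {\em winner}.

\section{Time Analysis}\label{secTime}

{\sc Proof of Theorem 1.} Fix $x$. We may assume that $t_p$ halts on $x$, as
the bound is otherwise infinite. Let $a_t$ be the number of steps of line 1 of
$R_t$. It is independent of $x$, and finite for $t=t_p$.

Process $R_t$ makes its $j$th step in round $j\cdot2^{l(t)}$. If its first two
lines terminate and it is not stopped, it therefore finishes in round
\begin{equation}\label{F}
  F(t)\;=\;2^{l(t)}\Big(a_t+\tim_t(x)+\lceil\eps\,2^{-l(t)}\,t(x)\rceil\Big).
\end{equation}
This applies to $t_p$. Hence there is a winner $w$, and $F(w)\le F(t_p)$.

The search takes at most $\sum_t\lfloor2^{-l(t)}F(w)\rfloor\le F(w)$ steps, by
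Kraft's inequality. The program $q_w$ then outputs $p^*(x)$ within $w(x)$
steps, by soundness, and $w(x)\le F(w)/\eps$ by (\ref{F}). Thus
\begin{align*}
  \tim_{M_{p^*}}(x)
  &\;\le\;(1+\tfrac1\eps)\,F(w)\;\le\;(1+\tfrac1\eps)\,F(t_p)\\
  &\;\le\;(1+\eps)\,t_p(x)
     +(1+\tfrac1\eps)\,2^{l(t_p)}\big(\tim_{t_p}(x)+a_{t_p}+1\big).
\end{align*}
This is the claim, with $d_p=(1+\frac1\eps)2^{l(t_p)}$ and
$c_p=d_p\,(a_{t_p}+1)$. \hfill$\Box$

\bigskip\noindent
{\bf Size of $c_p$.} The proof above allows any exhaustive search in line 1. To
obtain the estimate in (\ref{const}), assume as in \cite{Hut01} that a proof of
length $m$ can be checked in $O(m^2)$ steps. Code a proof by writing its
formulas one after another, with programs spelled out. A proof of $\Phi(q,t)$
then has the form $v\,t\,z$, where the fixed string $z$ codes the closing
symbols ``$,y)]$''. So $R_t$ need only try the strings $v$, in order of length.
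For $t=t_p$ it succeeds after fewer than $2^{\ell-l(t_p)+1}$ trials of
$O(\ell^2)$ steps each. Hence $2^{l(t_p)}(a_{t_p}+1)=O(2^\ell\ell^2)$, which
gives (\ref{const}).

\section{Assumptions on the Machine Model}\label{secAssume}

Hutter assumes that scheduling and interruptible simulation cause no slowdown.
In our algorithm both occur only during the search, where a slowdown is
harmless. Indeed, suppose that finding the winner and starting $q_w$ costs at
most $\kappa F(w)$ steps. The same chain of inequalities gives
\begin{equation}\label{kappa}
  \tim_{M_{p^*}}(x)\;\le\;(\kappa+\tfrac1\eps)\,F(t_p),
\end{equation}
in which $t_p(x)$ has the coefficient $1+\kappa\eps$.

We show that $\kappa\eps$ can be made arbitrarily small with every step
charged. Let $U$ be a multitape Turing machine with a read-only input tape. Let
$M_{p^*}$ be a Turing machine with a fixed number of further tapes, which
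contains $U$ as a subroutine. Numbers are written in binary. To keep the
bookkeeping light, let $t$ range over all binary strings, and replace $l(t)$ in
(\ref{F}) by $\lambda(t):=2l(t)+1$. Then $\sum_t2^{-\lambda(t)}=1$. Take
$\eps=2^{-e}$ for an integer $e\ge0$.

The winner is a minimizer of $F$, and one can be found by the usual doubling.
In phase $N=1,2,4,\dots$, go through the at most $2\sqrt N$ strings $t$ with
$2^{\lambda(t)}\le N$. For each, run lines 1 and 2 of $R_t$ from scratch for at
most $2^{-\lambda(t)}N$ steps. If they terminate, calculate $F(t)$ from
(\ref{F}); no actual idling is needed. Keep the least value $F(t)\le N$ seen so
far, together with $q_t$. Stop after the first phase that produces such a
value. Phase $N$ detects every $t$ with $F(t)\le N$. So the procedure returns a
minimizer $w$, in a phase $N<2F(w)$.

Lines 1 and 2 are carried out by one fixed machine, and clocking it on an extra
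tape has constant amortized cost per step. Reading its result, copying $q_t$,
erasing its tapes and rewinding the input each cost at most a constant times
the steps allotted. These costs sum to $O(N)$ per phase. A value $t(x)$ with
more than $\log_2N+e+1$ digits has $F(t)>N$ and can be discarded. The remaining
work for each $t$ is generating it, and shifting, adding and comparing numbers
of $O(\log N+e+1)$ digits. Over a phase this costs
$O(\sqrt N(\log N+e+1))=O((e+1)N)$. Handing $q_w$ to $U$ at the end costs
$O(N)$.

Summing over the phases gives $\kappa=O(e+1)$, so $\kappa\eps\to0$ as
$e\to\infty$. By (\ref{kappa}), Theorem 1 holds on such machines with any
leading factor greater than 1. For a fixed leading factor,
$d_p=O(4^{l(t_p)})$.

If $M_{p^*}$ must itself be a program for $U$, two properties of $U$ suffice.
It must run the search with a constant slowdown, independent of $e$, which only
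multiplies $\kappa$. It must also be able to pass control to a program it has
written down, without slowing that program.

\section{Summary \& Conclusions}\label{secConc}

Hutter's theorem, including its $1+\eps$ form, follows from one Levin search
with idling and one uninterrupted run. Idling makes the duration $F(w)$ of the
search control the running time of the selected program, and winning makes
$F(w)$ at most $F(t_p)$. The list of programs, the shared best bound, the
aborted executions and the case analysis of the earlier proofs are not needed.

Committing once has a price. Our algorithm spends about $\eps\,w(x)$ rounds
idling even when $q_w$ would halt far below its bound, whereas Hutter's may
then stop early. Theorem 1 makes no promise about such luck. We have also not
treated the extension to input and output streams sketched in \cite{Hut01},
where the best program may change as more input arrives.

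\end{document}
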